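\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\ds}{\dot s}
\newcommand{\pr}{\noindent{\em Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Drinfeld--Sokolov reduction of affine quantum groups for arbitrary conjugacy classes in the Weyl group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We quantize the Poisson--Lie Drinfeld--Sokolov reduction for every simple Lie algebra and every conjugacy class in its Weyl group. The constraints equate the Drinfeld currents with their images under a Feigin homomorphism, and they are of the first class. We prove that they admit a BRST charge and that the BRST cohomology vanishes outside degree zero. This gives a flat quantization, over $\C[[\hbar]]$, of the difference connections with values in the corresponding transversal slice.
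\end{abstract}

\section*{Introduction}

Quantum Drinfeld--Sokolov reduction attaches a W--algebra to each nilpotent orbit of a simple Lie algebra $\mathfrak g$. The theory rests on two facts: the BRST cohomology is concentrated in degree zero, and it is freely generated by lifts of the coordinates on the Slodowy slice \cite{KRW,KW}. In this paper we prove counterparts of both facts for the affine quantum group $U_q(\widehat{\mathfrak g})$, where the role of nilpotent orbits passes to conjugacy classes in the Weyl group.

For the Coxeter class, the reduction of difference connections was defined in \cite{FRS,SS} by means of an elliptic r--matrix. The main theorem of Sevostyanov's paper \cite{S0} realizes an open part of this reduced space by first class constraints in Drinfeld's new realization. The Coxeter constraints were quantized in \cite{S1}, and their semi--infinite reduction was studied in \cite{S2}. For the other classes there are transversal slices and a reduction of the {\em finite--dimensional} quantum group \cite{S3,S4}; see also \cite{HL,Ma,NTY}. In the affine case, deformed W--algebras have been built from free fields for the principal orbit \cite{FR} and for the subregular orbit in type A; see \cite{BBF}, where the passage to further orbits is listed as an open direction. We know of no reduction of $U_q(\widehat{\mathfrak g})$ for a general class. Nor does a quantization of the reduced space exist for general reasons, since quantization of Poisson vertex algebras meets cohomological obstructions \cite{BN}.

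We choose in the given class a convex element $s$ with a reduced decomposition $s_{j_\ell}\cdots s_{j_1}$. The constraints are built from the currents
\[
{\cal E}_i(z)=E_i(z)+\sum_{k:\,j_k=i}t_k(z).
\]
Here the $E_i$ are Drinfeld currents dressed by Cartan currents, and the $t_k$ are exponentials of Cartan currents and auxiliary bosons. For a Coxeter element each sum has one term, and the constraints take the form found in \cite{S0}. Theorem \ref{main} states that the constraints are of the first class, that the BRST cohomology is concentrated in degree zero, and that it is a flat quantization of the classical reduced space. That space is a slice extended by free bosons. Theorem \ref{final} removes the bosons and gives a flat quantization of the slice itself, with the bracket defined by the elliptic r--matrix. Throughout, $q=e^\hbar$ is formal, and the central element is a fixed number, as in the classical limit considered in \cite{S0}.

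Several ingredients come from earlier work. Absorbing a Cartan twist in a dressing of the currents is the idea of \cite{S0}. The sums of the $t_k$ are a current version of Feigin's homomorphism \cite{Ber}, and the auxiliary bosons play the part of the neutral fields of \cite{KRW}. We pass from currents to vertex algebras by Li's construction \cite{Li1,Li2}, which was applied to Drinfeld currents in \cite{Ko}. The recursive construction of quantum BRST charges is standard \cite{HT,BHW}. Here a weight argument shows that its obstructions vanish.

\section{The Poisson geometry of the constraints}

In this section we define the classical constraints and identify the reduced space with a space of difference connections modulo unipotent gauge transformations.

Let $G$ be a simply connected complex simple group with Lie algebra $\mathfrak g$, opposite Borel subgroups $B=HN$ and $\overline B=H\overline N$, positive roots $\Delta_+$ and weight lattice $\Lambda$. The invariant form identifies $\mathfrak h$ with $\mathfrak h^*$. For the simple roots we write $(\alpha_i,\alpha_j)=b_{ij}=d_ia_{ij}$. The Chevalley generators satisfy $({\sf e}_i,{\sf f}_i)=1/d_i$.

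\subsection{Difference connections}

We record a loop $L(z)$ by the sequence $L_n=L(p^nz)$, $n\in\Z$. Functions on $G^\Z$ depend on finitely many $L_n$, and $D$ denotes the shift $n\mapsto n+1$. The gauge action is $L_n\mapsto g_nL_ng_{n+1}^{-1}$.

Let $\nabla_nf$ and $\nabla'_nf$ be the gradients of $f$ along $L_n\mapsto e^\xi L_n$ and $L_{n-1}\mapsto L_{n-1}e^\xi$. Put $\Gamma_n=\nabla_n-\nabla_n'$. The infinitesimal gauge action at the site $n$ is then $\gamma_n(\xi)f=(\xi,\Gamma_nf)$. With $r=P_{\overline{\mathfrak n}}-P_{\mathfrak n}$, the gauge covariant Poisson bracket \cite{FRS,SS} is
\begin{equation}\label{br}
\{f,f'\}=\sum_n\Big((r\Gamma_nf,\Gamma_nf')+(\nabla_nf,\nabla'_nf')-(\nabla'_nf,\nabla_nf')\Big).
\end{equation}
On loops it reads $\{f(z),f'(w)\}=\sum_n\{D^nf,f'\}(w)\,\delta(p^nw/z)$. The parameter $p$ of \cite{S0} is our $p^{-1}$.

On the big cell write $L_n=\bar a_nh_na_{n+1}$ with $\bar a_n\in\overline N$, $h_n=e^{\phi_n}\in H$ and $a_{n+1}\in N$. Let $x_{i,n}$ be the coefficient of ${\sf f}_i$ in $\log\bar a_n$, and $y_{i,n}$ the coefficient of ${\sf e}_i$ in $\log a_n$.

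\begin{lemma}\label{flows}
(i) If $f$ depends only on $\bar a_n$, then $\{f,\cdot\}=\gamma_n((r-1)\nabla_nf)$.

(ii) $\{(\lambda,\phi_n),\cdot\}=-\gamma_n(\lambda)-\gamma_{n+1}(\lambda)$ for $\lambda\in\mathfrak h$.

(iii) The transposition $L_n\mapsto L_{-n}^T$ reverses the sign of the bracket.

(iv) We have
\[
\{x_{i,n},y_{j,m}\}=\delta_{m,n}(2d_i\delta_{ij}+b_{ij}x_{i,n}y_{j,n})-2d_i\delta_{ij}\delta_{m,n+1}h_n^{-\alpha_i}.
\]
\end{lemma}

\pr The Hamiltonian field of $f$ is $\delta L_n=\xi_nL_n-L_n\xi'_{n+1}$, where $\xi_n=r\Gamma_nf-\nabla'_nf$ and $\xi'_n=r\Gamma_nf-\nabla_nf$. For a function of $L_n$ alone, $\nabla_nf={\rm Ad}L_n\nabla'_{n+1}f$. In case (i) we have $\nabla'_{n+1}f\in\mathfrak n$. In case (ii) we have $\nabla_nf\in\lambda+\overline{\mathfrak n}$ and $\nabla'_{n+1}f\in\lambda+\mathfrak n$. Substitution gives both formulas. Part (iii) holds because $r$ anticommutes with transposition.

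For $f=x_{i,n}$ the gradient is $\nabla={\rm Ad}\,\bar a_n(d_i{\sf e}_i)$, so $(r-1)\nabla=-2d_i{\sf e}_i+x_{i,n}\alpha_i$. Its action on $L_{n-1}$ gives the first term in (iv). For the action on $L_n$ write $(r-1)\nabla=(r+1)\nabla-2\nabla$. The first summand lies in $\overline{\mathfrak b}$ and does not move $a_{n+1}$. The second gives the last term. \eop

By (i), the $\bar a_n$ with different $n$ Poisson commute. Each of them carries the bracket $(r\nabla f,\nabla f')$ of $\overline N\subset G/B$.

\subsection{The Feigin map}

Grade $\cO(\overline N)$ by the root lattice so that ${\rm wt}\,x_i=\alpha_i$. For each $\alpha\in\Delta_+$ fix a nonzero root vector $[{\sf e}_{i_1},[\ldots,{\sf e}_{i_k}]]$ of weight $\alpha$, and put $x_\alpha=\{x_{i_1},\{\ldots,x_{i_k}\}\}$. The linear part of the bracket at the identity is twice the Lie bracket of $\mathfrak n$. Hence the $x_\alpha$ are polynomial coordinates on $\overline N$.

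For a word $(j_1,\ldots,j_\ell)$ put $\tau(t)=\exp(t_1{\sf f}_{j_1})\cdots\exp(t_\ell{\sf f}_{j_\ell})$, and set $\{t_k,t_l\}=b_{j_kj_l}t_kt_l$ for $k<l$.

\begin{lemma}\label{mult}
(i) The multiplication of $\overline N$ is a Poisson map if functions $f,f'$ on the first and second factor have the bracket $({\rm wt}f,{\rm wt}f')ff'$. The map $\tau$ is Poisson.

(ii) The group isomorphism $\overline N\to N$, $\exp(t{\sf f}_i)\mapsto\exp(t{\sf e}_i)$, is Poisson for the brackets of $\bar a_n$ and $a_n$.
\end{lemma}

\pr (i) Consider the standard Poisson--Lie group $\overline B$, whose bracket is the $r$--pairing of left gradients minus that of right gradients. Its quotient $\overline B/H$ is our $\overline N$, and $\{f,h^\lambda\}=-({\rm wt}f,\lambda)fh^\lambda$. The product $\bar a_1h_1\bar a_2h_2$ projects to $\bar a_1\cdot h_1\bar a_2h_1^{-1}$, and $f'(h\bar ah^{-1})=h^{-{\rm wt}f'}f'(\bar a)$. This proves the first claim. The grading shows that each $\exp(\C{\sf f}_i)$ is a Poisson submanifold, and the second claim follows.

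(ii) For a reduced word of the longest element, $\tau$ is birational. Comparing this word with its reverse, we see that the antiautomorphism of $\overline N$ fixing all $\exp(t{\sf f}_i)$ reverses the bracket. Now compose it with the transposition and use Lemma \ref{flows}(iii). \eop

\subsection{Convex elements and the cross--section}

Let $s$ be an element of the Weyl group whose fixed roots form the root system $\Delta_Z$ of a standard Levi subgroup $Z\supset H$. Let $U\subset N$ be the unipotent group with roots $\Delta_U=\Delta_+\setminus\Delta_Z$. We call $s$ {\em convex} (compare \cite{NTY}) if the sets
\[
R_k=\{\alpha\in\Delta_U:\ s^{-j}\alpha<0\mbox{ for some }1\le j\le k\}
\]
are closed under addition of roots and exhaust $\Delta_U$. The next lemma is the construction of \cite{S3}.

\begin{lemma}
Every conjugacy class contains a convex element.
\end{lemma}

\pr It suffices to choose positive roots adapted to a given $s$. Decompose $(1-s)\mathfrak h_{\mathbb R}$ into orthogonal invariant planes and lines $V_1,\ldots,V_m$, and let $V_{m+1}$ be the fixed space. Choose generic $v_j\in V_j$. Call $\alpha$ positive if the first nonzero number $(\alpha,v_j)$ is positive. The fixed roots then form a standard Levi system.

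For $\alpha\in\Delta_U$ take the first $V_j$ not orthogonal to $\alpha$. On it $s^{-1}$ is a rotation by a nonzero angle of size at most $\pi$. So $\alpha\in R_k$ means that the projection of $\alpha$ lies in a certain convex sector of the half--space $(\cdot,v_j)>0$, and these sectors exhaust the half--space. If $\alpha$ and $\beta$ have different indices $j$, then $\alpha+\beta$ has the same index and projection as one of them. Otherwise their projections add. \eop

For the Coxeter class one can take the Coxeter plane as $V_1$. Then $s$ is a product of all simple reflections.

From now on $s=s_{j_\ell}\cdots s_{j_1}$ is a reduced decomposition of a convex element. Define $\ds_i$ by
\begin{equation}\label{sl2}
\exp(-t{\sf f}_i)=\exp(-t^{-1}{\sf e}_i)\,\ds_i\,\alpha_i^\vee(t)\exp(-t^{-1}{\sf e}_i),
\end{equation}
and put $\ds=\ds_{j_\ell}\cdots\ds_{j_1}$. The subgroups $U_k\subset U$ with roots $R_k$ are normalized by $Z$, and $\dim U_1=\ell$. Put $U_0=1$ and $U'=U\cap\ds U\ds^{-1}$. Every element of the cell $M=U\ds ZU$ is uniquely of the form $v\ds zg$ with $v\in U_1$, $z\in Z$, $g\in U$.

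\begin{lemma}\label{cross}
The gauge action $U^\Z\times(U_1\ds Z)^\Z\to M^\Z$ is bijective. Each component of its inverse is a regular function of finitely many $L_n$.
\end{lemma}

\pr We have $U_{k+1}=U_1(U_{k+1}\cap U')$ and $s^{-1}(R_{k+1}\setminus R_1)\subset R_k$. Therefore
\begin{equation}\label{step}
U_{k+1}\ds Z\subset U_1\ds ZU_k .
\end{equation}
If $L_n=v_n\ds z_ng_{n+1}$ with all $g_n\in U_k$ and $k\ge1$, then the gauge transformation $(g_n)$ moves every $L_n$ into $U_k\ds Z$. Start with $U_k=U$ and apply (\ref{step}) repeatedly. After finitely many regular steps we reach $U_1\ds Z$.

Next suppose that $g_nv_n\ds z_n=v_n'\ds z_n'g_{n+1}$ for all $n$, with all $g_n\in U_{k+1}$. By (\ref{step}) and the uniqueness of the decomposition, all $g_n$ lie in $U_k$. Hence $g_n=1$. \eop

\subsection{The constraints}

Let ${\cal X}=\overline NHN\times(\C^*)^\ell$, with coordinates $t_k$ on the second factor. We adjoin $\theta_k=\log t_k$ to the regular functions on $\cal X$. Extend (\ref{br}) to ${\cal X}^\Z$ by
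\begin{equation}\label{theta}
\{\theta_{k,n},f(L)\}=\gamma_n(\alpha_{j_k})f,\qquad
\{\theta_{k,n},\theta_{l,m}\}=\delta_{nm}\,{\rm sgn}(l-k)\,b_{j_kj_l}.
\end{equation}
This is a Poisson bracket, because the gauge action of $H$ preserves (\ref{br}). Put $N_Z=N\cap Z$, $\overline N_Z=\overline N\cap Z$, and
\[
\mu_n=\bar a_n\tau(t_n),\qquad {\cal X}_0=\{\mu\in\overline N_Z\}\subset{\cal X},\qquad
\Sigma=U_1\ds\,\overline N_ZHN_Z .
\]
The surface ${\cal X}_0$ is cut out by the constraints $x_\alpha(\mu)$, $\alpha\in\Delta_U$. The ideal of $\overline N_Z$ is the sum of the weight spaces with weights outside $\Z\Delta_Z$, so it is a Poisson ideal.

\begin{proposition}\label{classical}
(i) The maps $\mu_n$ are Poisson and commute with each other, and $x_i(\mu)=x_i+\sum_{j_k=i}t_k$. Thus the constraints are of the first class.

(ii) The projection to $L$ identifies ${\cal X}_0$ with an open subset of $M$. On ${\cal X}_0^\Z$ the Hamiltonian fields of the $x_\alpha(\mu_n)$, $\alpha\in\Delta_U$, are gauge fields $\gamma_n(\xi_\alpha)$, and the $\xi_\alpha$ form a basis of ${\rm Lie}\,U$ at each point.

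(iii) There is an isomorphism ${\cal X}_0^\Z\simeq\Sigma^\Z\times((\C^*)^\ell\times U')^\Z$. Its first component is the gauge class and its second is $(t_n,u_n')$. For a fixed gauge class, $(t_n,u'_n)$ are coordinates on an open subset of the $n$--th gauge group $U$.
\end{proposition}

\pr Part (i) follows from Lemmas \ref{flows}(i) and \ref{mult}(i).

By (\ref{sl2}), $\tau(t)^{-1}=v(t)\ds b(t)$, where $v:(\C^*)^\ell\to U_1$ is the usual open embedding attached to a reduced word, and $b(t)\in B$ has monomial $H$--component. So on ${\cal X}_0$
\begin{equation}\label{cell}
L=\mu\,\tau(t)^{-1}ha=\big(\mu v(t)\mu^{-1}\big)\,\ds\,\big(\ds^{-1}\mu\ds\big)\,b(t)ha .
\end{equation}
Hence ${\cal X}_0$ is the set of $v\ds zg\in M$ with $z\in(\ds^{-1}\mu\ds)HN_Z$ for some $\mu\in\overline N_Z$ and $v\in\mu\,v((\C^*)^\ell)\mu^{-1}$. Both $\mu$ and $t$ are regular functions of $L$ there.

Let $f$ be a function on $\overline N\subset G/B$, with left gradient $\nabla f$ at $\mu_n$. The gradient of $f(\bar a_n\tau(t_n))$ with respect to $L_n$ has the same $\mathfrak n$--component as $\nabla f$. Its $\mathfrak h$--component exceeds that of $\nabla f$ by $\sum_k\alpha_{j_k}\partial f/\partial\theta_k$. In Lemma \ref{flows}(i) this excess is cancelled by (\ref{theta}). So $f(\mu_n)$ acts on functions of $L$ as $\gamma_n((r-1)\nabla f)$. At points of $\overline N_Z$ the gradients of the constraints form a basis of $({\rm Lie}\,ZU)^\perp={\rm Lie}\,U$, on which $r-1=-2$. This proves (ii).

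Finally write $L_n=g_nv_n\ds z_ng_{n+1}^{-1}$ by Lemma \ref{cross}, and factor $g_nv_n=v_n'u_n'$ with $v_n'\in U_1$, $u_n'\in U'$. Then $v_n'$ and $z_n$ are the $U_1$-- and $Z$--components of $L_n$, and (\ref{cell}) gives (iii). \eop

So $\Sigma^\Z$ is the reduced space. Its bracket is obtained by extending gauge invariant functions from $M^\Z$ in any way, applying (\ref{br}) and restricting back. This is the prescription of \cite{FRS,SS}.

We write $e^{\zeta_n}$ for the $H$--component of $z_n$. By (\ref{cell}), $\zeta_n-\phi_n$ is a linear function of $\theta_n$ on ${\cal X}_0^\Z$.

\section{Drinfeld currents and vertex algebras}

In this section we show that suitably dressed Drinfeld currents generate a flat quantization of ${\cal X}^\Z$. We fix $C^{1/2}\in\C^*$, not a root of unity, and put $p=C^2$ and $q=e^\hbar$.

For a Poisson algebra of functions $\cO$, let $\cO_\infty$ be the differential algebra that it freely generates, with $\partial t_k=t_k\partial\theta_k$. It is a Poisson vertex algebra with $\{f_\lambda f'\}=\{f,f'\}$ for $f,f'\in\cO$. A {\em flat quantization} is a topologically free $\hbar$--adic vertex algebra whose classical limit is $\cO_\infty$. For spaces of sequences we also require $D$ to lift to an automorphism. We write $a_{[k]}b=\hbar^{-1}a_{(k)}b$ for $k\ge0$.

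\subsection{Local fields}

Call an algebra $\cal A$ of operators on a nonzero topologically free $\C[[\hbar]]$--module {\em admissible} if it is closed under pointwise limits and $[{\cal A},{\cal A}]\subset\hbar{\cal A}$. The last condition is inherited by closures. An admissible algebra is $\hbar$--adically complete, its ideals $\hbar^\nu{\cal A}$ are closed, and $1\notin\hbar{\cal A}$.

A {\em field} is a series $a(z)=\sum a_mz^{-m}$ over $\cal A$ with $a_m\to0$ as $m\to+\infty$. Two fields are {\em local} if for each $\nu$ there is a polynomial $\Pi$ with roots in $p^\Z$ such that $\Pi(z/w)[a(z),b(w)]\equiv0$ modulo $\hbar^\nu{\cal A}$. Modulo $\hbar^\nu$ we then put
\[
Y(a,u)b\,(w)=\Pi(e^u)^{-1}\big(\Pi(z/w)a(z)b(w)\big)\big|_{z=we^u},\qquad Da(z)=a(pz).
\]
By Li's theorem \cite{Li1,Li2}, mutually local fields on a vector space generate a vertex algebra under this operation. It has $\partial=z\,d/dz$ and the automorphism $D$, and
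\begin{equation}\label{comm}
[a(z),b(w)]=\sum_{n\in\Z}\sum_{k\ge0}\big((D^na)_{(k)}b\big)(w)\,\frac{(w\partial_w)^k}{k!}\delta(p^nw/z).
\end{equation}
We apply this to the sum of the discrete quotients of the regular ${\cal A}/\hbar^\nu$--module, which is faithful. It follows that a maximal set $\cal F$ of mutually local fields is a topologically free $\hbar$--adic vertex algebra. It is closed under $a_{[k]}b$, by (\ref{comm}).

We shall often use the following remark. If some elements of $\cal F$ are linearly independent modulo $\hbar$, then their $\hbar$--adic span is closed and {\em saturated}: it contains $a\in\cal F$ whenever it contains $\hbar a$.

\subsection{Serre systems}\label{serre}

With $b=b_{ij}$, put
\begin{gather*}
\beta_{ij}(m)=\frac{q^{mb}-q^{-mb}}m,\qquad \beta_{ij}(0)=2\hbar b,\\
g_{ij}(x)=\frac{q^b-x}{1-q^bx},\qquad
\sigma_{ij}(x)=\frac{\sqrt{(1-q^bx)(1-q^{-b}x)}}{1-x}.
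\end{gather*}
Then $\log g_{ij}=\frac12\beta_{ij}(0)+\sum_{m>0}\beta_{ij}(m)x^m$. The series $g_{ij}^{\pm1/2}$ and $\sigma_{ij}$ equal $1$ modulo $\hbar$. Their coefficients in $\hbar$ are rational in $x$ with poles only at $x=1$. As rational functions, $g_{ij}(1/x)=g_{ij}(x)^{-1}$ and $\sigma_{ij}(1/x)=\sigma_{ij}(x)$.

Fields $X_i(z)$ form a {\em Serre system} if the following two conditions hold.
\begin{itemize}
\item[(S1)] $(z-w)\sigma_{ij}(w/z)X_i(z)X_j(w)=(z-w)\sigma_{ij}(z/w)X_j(w)X_i(z)$.

Such fields are local. The {\em regular products}
\[
\prod_{k<l}(z_k-z_l)\sigma_{i_ki_l}(z_l/z_k)\,X_{i_1}(z_1)\cdots X_{i_n}(z_n)
\]
are skew--symmetric, so their arguments can be specialized.
\item[(S2)] For $i\ne j$, the regular product of $X_i(z_1),\ldots,X_i(z_{1-a_{ij}}),X_j(w)$ vanishes at the {\em wheel} $z_k=q^{b_{ij}+(k-1)b_{ii}}w$.
\end{itemize}

\begin{lemma}\label{sum}
Let $X^{(0)},\ldots,X^{(\ell)}$ be Serre systems such that for $k<l$
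\begin{equation}\label{braid}
g_{ij}(w/z)^{-1/2}X^{(k)}_i(z)X^{(l)}_j(w)=g_{ij}(z/w)^{1/2}X_j^{(l)}(w)X_i^{(k)}(z).
\end{equation}
Then their sum is a Serre system.
\end{lemma}

\pr We have $(z-w)\sigma_{ij}(w/z)g_{ij}(w/z)^{1/2}=q^{b/2}z-q^{-b/2}w$, and this gives (S1). A regular product of the sum is a sum over the ways of distributing its variables among the systems. Each term is a series that can be specialized, multiplied by $q^{b/2}z'-q^{-b/2}z''$ for every pair in which $z'$ goes to an earlier system than $z''$.

In the cyclic sequence $w,z_1,\ldots,z_{1-a_{ij}},w$ of a wheel, each point is $q^b$ times its predecessor, where $b$ corresponds to the two colours. So a term vanishes unless all variables go to one system. In that case it vanishes by (S2). \eop

For a word $(j_1,\ldots,j_\ell)$ consider bosons $\Theta_k(z)=\sum\Theta_{k,m}z^{-m}$ whose only nonzero commutators are
\begin{equation}\label{eps}
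\begin{aligned}
{}[\Theta_{k,m},\Theta_{l,-m}]&=\tfrac12{\rm sgn}(l-k)\,\beta_{j_kj_l}(m)\qquad(k\ne l),\\
[\Theta_{k,m},\Theta_{k,-m}]&=(q^{mb}+q^{-mb}-2)/2m\qquad(b=b_{j_kj_k},\ m\neq0).
\end{aligned}
\end{equation}
Put $t_k(z)={:}\exp\Theta_k(z){:}$. With the same $b$ we have $t_k(z)t_k(w)=\sigma_{j_kj_k}(w/z)^{-1}{:}t_k(z)t_k(w){:}$. So $X^{(k)}_i=\delta_{i,j_k}t_k$ is a Serre system, and these systems satisfy (\ref{braid}).

We always realize such bosons as follows. Take pairs $\eta_k,\eta^*_k$ with $[\eta^*_{k,m},\eta_{l,-m}]=\hbar\delta_{kl}$ on their Fock module, with the exponentials of the $\eta_{k,0}$ adjoined. If $c_{kl}(m)=-c_{lk}(-m)$, then the modes
\begin{equation}\label{aux}
\eta_{k,m}+\tfrac12\sum_lc_{kl}(m)\eta^*_{l,m}
\end{equation}
have the commutators $\hbar c_{kl}(m)$. The operators $(D^n\eta^*_k)_{[j]}$ act as partial derivatives with respect to the $\partial^jD^n\Theta_k$. An ideal of $\C[\theta,t^{\pm1},\partial\theta,\ldots]$ stable under all partial derivatives is zero or contains $1$. Hence the classical limits of the fields $t_k$ and $\partial^j\Theta_k$ are algebraically independent.

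\begin{lemma}\label{span}
Let $X_i$ be a Serre system, and let $\cal U$ be the vertex subalgebra that it generates in ${\cal F}/\hbar^\nu$. Then ${\cal U}/\hbar\,{\cal U}$ is a quotient of the affine vertex algebra of $\mathfrak n$.
\end{lemma}

\pr By (S1), $(X_i)_{(k)}X_j\in\hbar\,\cal U$ for $k\ge1$. By skew--symmetry, $X_i$ then commutes with itself modulo $\hbar\,\cal U$.

In (S2) put $z_k=we^{u_k}$, and divide the regular product by the Vandermonde determinant of the $z_k$ and by a power of $w$. We get a power series in the $u_k$. It still vanishes at the wheel, since $\cal F$ has no torsion. Modulo $\hbar^\nu$ its coefficients lie in $\cal U$. At the wheel all $u_k$ are multiples of $\hbar$, so the constant term lies in $\hbar\,\cal U$. Modulo $\hbar\,\cal U$ this term is $(X_i)_{(0)}^{1-a_{ij}}X_j$.

Thus the modes of the $X_i$ in ${\cal U}/\hbar\,\cal U$ satisfy $(z-w)[X_i(z),X_j(w)]=0$ and the classical Serre relations. In finite type these are defining relations of $\mathfrak n[z,z^{-1}]$, by \cite[\S1.3]{E2}. \eop

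For a Serre system put $X_\alpha=(X_{i_1})_{[0]}\cdots(X_{i_{k-1}})_{[0]}X_{i_k}$, with the indices used to define $x_\alpha$.

\begin{proposition}\label{nil}
There is a flat quantization $\cal N$ of $\overline N$, graded by weights, with the following property. Every Serre system $X'$ defines a homomorphism ${\cal N}\to{\cal F}$ that sends fixed lifts of the $x_i$ to the $X_i'$.
\end{proposition}

\pr Take $X_i=\sum_{j_k=i}t_k$ for a reduced word of the longest element. This is a Serre system by Lemma \ref{sum}. Let $\cal N$ be the $\hbar$--adic span of the ordered monomials in the $\partial^kX_\alpha$. Their classical limits are pullbacks under the birational Poisson map $\tau$, so they are linearly independent. Hence $\cal N$ is closed and saturated.

By Lemma \ref{span} and Nakayama's lemma, $\cal N$ contains all iterated products of the $X_i$. Conversely, each monomial becomes a combination of iterated products after multiplication by a power of $\hbar$. By saturation, $\cal N$ is closed under all operations.

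The same argument applies to the Serre system $(X_i,X_i')$ over the direct product of the two admissible algebras. It gives a vertex algebra that projects isomorphically onto $\cal N$. The second projection is the required homomorphism. \eop

\subsection{Dressed Drinfeld currents}

We use Drinfeld's realization of $U_q(\widehat{\mathfrak g})$ in the form of \cite{Be}, with the central element equal to $C$. Let $e_i(z)$, $f_i(z)$ and $A_{i,m}$, $m\ne0$, be the usual currents and Cartan modes multiplied by $q^{d_i}-q^{-d_i}$. Put $K_i=e^{\kappa_i}$ and
\[
\psi_i^\pm(z)=K_i^{\pm1}\exp\Big(\pm\sum_{m>0}A_{i,\pm m}z^{\mp m}\Big).
\]
The relations are
\begin{gather*}
[A_{i,m},A_{j,m'}]=\delta_{m,-m'}\beta_{ij}(m)(C^m-C^{-m}),\\
[\kappa_i,e_j(z)]=\hbar b_{ij}e_j(z),\qquad [A_{i,m},e_j(z)]=\beta_{ij}(m)C^{-|m|/2}z^me_j(z),\\
[\kappa_i,f_j(z)]=-\hbar b_{ij}f_j(z),\qquad [A_{i,m},f_j(z)]=-\beta_{ij}(m)C^{|m|/2}z^mf_j(z),\\
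[e_i(z),f_j(w)]=\delta_{ij}(q^{d_i}-q^{-d_i})\Big(\delta\big(\tfrac{Cw}z\big)\psi_i^+(C^{1/2}w)-\delta\big(\tfrac w{Cz}\big)\psi_i^-(C^{-1/2}w)\Big),\\
(z-q^{b_{ij}}w)e_i(z)e_j(w)=(q^{b_{ij}}z-w)e_j(w)e_i(z),
\end{gather*}
the last relation for the $f_i$ with $q^{-1}$ in place of $q$, and the Serre relations. On a highest weight module the Serre relations imply that $\prod_{k<l}(z_k-q^{b_{i_ki_l}}z_l)\,e_{i_1}(z_1)\cdots e_{i_n}(z_n)$ vanishes at the wheels, and likewise for the $f_i$. This is \cite[Theorem 0.2]{E1}. The identity needed to include type $G_2$ is proved in \cite{DJ}; see also \cite[\S5]{CJKT}.

\begin{lemma}
These currents are fields over an admissible algebra.
\end{lemma}

\pr We use the integral form of \cite{BK}. Let $\mathbb A$ be the smallest $\C[[\hbar]]$--subalgebra of $U_q(\widehat{\mathfrak g})$ that is closed under $\hbar^{-1}[\ ,\ ]$ and contains the $K_i^{\pm1}$ and the Chevalley generators multiplied by $\hbar$. Lusztig's operators are given by iterated $q$--commutators, so they preserve $\mathbb A$. By \cite{Be}, $\mathbb A$ therefore contains the modes of $e_i$ and $f_i$. Taking brackets, we see that it contains the $A_{i,m}$.

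Let $\mathbb A^\pm$ and $\mathbb A^0$ be generated in the same way by the positive, negative and Cartan generators. By the Leibniz and Jacobi identities, $\mathbb A^-\mathbb A^0\mathbb A^+$ is stable under the bracket with a generator, and hence under multiplication by a generator on either side. The elements with these properties are closed under products and brackets. So $\mathbb A=\mathbb A^-\mathbb A^0\mathbb A^+$.

Let $v$ be the highest vector of the Verma module with $\kappa_iv=0$. Then the top component of $\mathbb Av$ is $\C[[\hbar]]v$, so the $\hbar$--adic completion of $\mathbb Av$ is nonzero. On it we take the closure of the algebra generated by $\mathbb A$ and the $\kappa_i$. \eop

Put $\omega_i(z)=\psi_i^+(C^{-1/2}z)^{-1/2}$ and
\begin{gather*}
E_i(z)=e_i(z)\omega_i(z),\qquad F_i(z)=f_i(C^{-1}z)\omega_i(z),\\
\Phi_i(z)=2\kappa_i+\sum_{m>0}\Big(\tfrac12(C^{m/2}+C^{-3m/2})A_{i,m}z^{-m}+C^{m/2}A_{i,-m}z^m\Big).
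\end{gather*}
Extend $\alpha_i\mapsto\Phi_i$ linearly to $\lambda\mapsto\Phi_\lambda$, and put $V_\lambda={:}\exp\Phi_\lambda{:}$ for $\lambda\in\Lambda$. In particular $V_{-\alpha_i}(z)=\psi^-_i(C^{1/2}z)\omega_i(z)\omega_i(pz)$.

Moving $\omega_i(z)$ to the right of $e_j(w)$ produces the factor $g_{ij}(w/z)^{-1/2}$. Moving it to the right of $f_j(C^{-1}w)$ produces $g_{ij}(w/z)^{1/2}$. Since $(z-w)\sigma_{ij}g_{ij}^{-1/2}=q^{-b/2}(z-q^bw)$, the $E_i$ form a Serre system. So do the $F_i$, because $\sigma_{ij}$ and the wheels are invariant under $q\mapsto q^{-1}$. The remaining relations become
\begin{equation}\label{EF}
\begin{aligned}
g_{ij}(w/z)^{-1/2}&E_i(z)F_j(w)-g_{ij}(z/w)^{1/2}F_j(w)E_i(z)\\
&=\delta_{ij}(q^{d_i}-q^{-d_i})\big(\delta(w/z)-\delta(w/pz)V_{-\alpha_i}(z)\big),
\end{aligned}
\end{equation}
\begin{equation}\label{Phi}
\begin{aligned}
{}[\Phi_{i,m},E_j(w)]&=\tfrac12\beta_{ij}(m)(1+p^{-m})w^mE_j(w),\\
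[\Phi_{i,m},F_j(w)]&=-\tfrac12\beta_{ij}(m)(1+p^{-m})w^mF_j(w),\\
[\Phi_{i,m},\Phi_{j,-m}]&=\tfrac12\beta_{ij}(m)(p^m-p^{-m}).
\end{aligned}
\end{equation}

Now take the word $(j_1,\ldots,j_\ell)$ of $s$, tensor our module with the Fock module of $\eta,\eta^*$, and define
\[
\Theta_{k,m}=-\frac{\Phi_{j_k,m}}{1+p^{-m}}+\eta_{k,m}+\tfrac12\sum_lc_{kl}(m)\eta^*_{l,m}.
\]
We choose the $c_{kl}(m)$ so that (\ref{eps}) holds; see (\ref{aux}). Then
\begin{equation}\label{Theta}
\begin{aligned}
{}[\Theta_{k,m},E_j(w)]&=-\tfrac12\beta_{j_kj}(m)w^mE_j(w),\\
[\Theta_{k,m},F_j(w)]&=\tfrac12\beta_{j_kj}(m)w^mF_j(w),\\
[\Phi_{i,m},\Theta_{k,-m}]&=\tfrac12\beta_{ij_k}(m)(p^{-m}-1).
\end{aligned}
\end{equation}
It follows that $E,t_1,\ldots,t_\ell$ satisfy (\ref{braid}) in this order.

In each order in $\hbar$, the structure constants in (\ref{eps}), (\ref{Phi}) and (\ref{Theta}) are polynomials in $m$ and $p^{\pm m}$. So all our fields are mutually local. We fix a maximal set $\cal F$ containing them and the $\eta^*_k$.

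\subsection{The quantization of the phase space}

Let $\cal P\subset F$ be the $\hbar$--adic span of ordered monomials in the shifts of the fields
\[
\partial^kE_\alpha,\quad \partial^kF_\alpha,\quad V_\lambda,\quad\partial^{k+1}\Phi_i,\quad t_l^{\pm1},\quad\partial^k\Theta_l\qquad(k\ge0).
\]
We take one monomial for each element of the corresponding monomial basis of $\cO_\infty({\cal X}^\Z)$.

\begin{proposition}\label{pbw}
$\cal P$ is a flat quantization of ${\cal X}^\Z$. The classical limits of $D^nE_i$, $D^nF_i$, $D^nV_\lambda$ and $D^n\Theta_k$ are $x_{i,n}$, $y_{i,n}$, $h_n^\lambda$ and $\theta_{k,n}$.
\end{proposition}

\pr {\em The classical limit.} By Proposition \ref{nil} and Lemma \ref{mult}(ii), the stated correspondence extends to a homomorphism of differential algebras $\iota:\cO_\infty({\cal X}^\Z)\to{\cal F}/\hbar$. It preserves the brackets within each family $\bar a_n$ or $a_n$.

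We have $\beta_{ij}(m)=2\hbar b_{ij}+O(\hbar^3)$ and $g_{ij}(w/z)^{-1/2}-g_{ij}(z/w)^{1/2}=-\hbar b_{ij}\delta(w/z)+O(\hbar^2)$. So by (\ref{comm}), the relations (\ref{eps}) and (\ref{EF})--(\ref{Theta}) reproduce (\ref{theta}) and Lemma \ref{flows}(ii),(iv). Thus $\iota$ preserves the brackets between generators of different families.

Each such bracket is a polynomial in the two generators and the Cartan variables. By the Jacobi identity and induction on the height of $\alpha$, $\iota$ preserves the bracket of any generator with $x_{\alpha,n}$ or $y_{\alpha,n}$, and so with any function. The elements with the latter property are closed under products and brackets. Hence $\iota$ is Poisson.

{\em Injectivity.} The kernel of $\iota$ is a proper Poisson vertex ideal. It is stable under the partial derivatives in the $\partial^j\theta_{k,n}$, which are given by the modes of $\eta^*_k$.

Fix a finite interval of sites. On functions of the $L_n$ in this interval, every $\gamma_n(\xi)$ is a combination of Hamiltonian fields with coefficients in $\cO$. For $\xi\in\mathfrak h$, take an alternating sum of the fields in Lemma \ref{flows}(ii); only finitely many terms act. For $\xi\in\mathfrak n$ and $\xi\in\overline{\mathfrak n}$, use parts (i) and (iii). The $\gamma_n(\xi)$ span all vector fields in these $L_n$.

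For a coordinate $x$, the operator $f_{[k]}$ sends $\partial^kx$ to $k!\{f,x\}$ and kills the lower derivatives of $x$. By descending induction on $k$, the kernel is stable under the partial derivatives in all jet coordinates. Therefore it is zero. In particular $\cal P$ is closed and saturated.

{\em Closure under products.} Let ${\cal U}\subset{\cal F}/\hbar^\nu$ be generated by the shifts of $E_i$, $F_i$ and the bosonic fields listed above. By (\ref{eps}) and (\ref{EF})--(\ref{Theta}), all singular products of these generators lie in $\hbar\,\cal U$, except those within one family $D^nE$ or $D^nF$. By Lemma \ref{span}, ${\cal U}/\hbar\,\cal U$ is therefore spanned by ordered monomials. So $\cal P$ contains all iterated products of the generators. We conclude by saturation, as in Proposition \ref{nil}. \eop

One can also adjoin $\Phi_i$ to the fields and $\phi$ to the functions. The proofs of Proposition \ref{pbw} and Theorem \ref{main} apply without change. We mark the resulting algebras with a tilde.

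\section{Quantum Drinfeld--Sokolov reduction}

We first construct a BRST charge for a single copy of $\cal N$. Then we compute the cohomology of the reduction, and finally we remove the free bosons from it.

\subsection{The BRST charge}

Let $\cal G$ be the $\hbar$--adic vertex superalgebra of odd fields ${\sf b}_\alpha,{\sf c}_\alpha$, $\alpha\in\Delta_U$, with $({\sf b}_\alpha)_{(0)}{\sf c}_\beta=\hbar\delta_{\alpha\beta}$. The field ${\sf b}_\alpha$ has weight $\alpha$ and degree $-1$, and ${\sf c}_\alpha$ has weight $-\alpha$ and degree $1$. Put ${\cal K}={\cal N}\otimes{\cal G}$ and ${\cal K}^{cl}={\cal K}/\hbar$. All tensor products are $\hbar$--adically completed.

The $x_\alpha$, $\alpha\in\Delta_U$, are homogeneous coordinates that generate a Poisson ideal. So the classical BRST construction \cite{HT} gives a function
\[
Q^{cl}=\sum_\alpha{\sf c}_\alpha x_\alpha+(\mbox{terms containing }{\sf b}),\qquad\{Q^{cl},Q^{cl}\}=0,
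\]
of weight $0$ and degree $1$. Let $d^{cl}$ be the differential that it defines on ${\cal K}^{cl}$.

\begin{lemma}\label{koszul}
Setting ${\sf b}_\alpha=x_\alpha=0$ for $\alpha\in\Delta_U$ defines a quasi--isomorphism from ${\cal K}^{cl}$ onto $\cO_\infty(\overline N_Z)\otimes\bigwedge(\partial^k{\sf c}_\alpha)$. The cohomology of ${\cal K}^{cl}$ in weight zero consists of the constants.
\end{lemma}

\pr The differential preserves the total number of derivatives. When this number is fixed, the number of ghosts is bounded, so the filtration by the number of $\sf c$'s is finite. The leading term of $d^{cl}$ is the Koszul differential $\partial^k{\sf b}_\alpha\mapsto\partial^kx_\alpha$. This proves the first claim.

The weights of $\cO_\infty(\overline N_Z)$ lie in $\Z\Delta_Z$. The weight of any ${\sf c}_\alpha$ has a negative coefficient at a simple root outside $\Delta_Z$. So an element of weight zero in the target contains no $\sf c$, and it is then a constant. \eop

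The first part of this argument needs only that there are finitely many ghosts and that the constraints are part of a coordinate system. We shall use it in this generality.

\begin{proposition}\label{charge}
There is a lift $Q\in\cal K$ of $Q^{cl}$, of weight $0$ and degree $1$, with $Q_{[0]}Q\in\partial\cal K$. It is unique up to $\partial\cal K$ and convergent products of automorphisms $\exp(\hbar S_{[0]})$. The cohomology of $Q_{[0]}$ on $\cal K$ in weight zero is $\C[[\hbar]]$.
\end{proposition}

\pr We work in weight zero. The kernel of $\partial$ on ${\cal K}^{cl}$ consists of the constants. So Lemma \ref{koszul} gives $H^k({\cal K}^{cl}/\partial{\cal K}^{cl})=0$ for $k\ge1$. It also follows that the Lie superalgebra ${\cal K}/\partial\cal K$, with the bracket $a_{[0]}b$, has no torsion in positive degrees.

Suppose that $[Q,Q]=\hbar^kR$ in this superalgebra, with $k\ge1$. The Jacobi identity gives $[Q,R]=0$. Hence $R\equiv-2d^{cl}Q_k$ modulo $\hbar$ for some $Q_k$. Replacing $Q$ by $Q+\hbar^kQ_k$ raises $k$, and the process converges.

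If two solutions agree modulo $\hbar^k$, their difference defines a class in $H^1=0$. It is removed by an automorphism $\exp(\hbar^kS_{[0]})$. The last claim follows from Lemma \ref{koszul}. \eop

\subsection{The vanishing theorem}

Put ${\cal E}_i=E_i+\sum_{j_k=i}t_k$ and ${\cal C}={\cal P}\otimes\bigotimes_{n\in\Z}{\cal G}$.

\begin{theorem}\label{main}
Let $\mathfrak g$ be simple, let $C$ not be a root of unity, and let $s$ be convex.

(i) The ${\cal E}_i$ form a Serre system and define an embedding ${\cal N}\to\cal P$. Its shifts commute with each other. The constraints ${\cal E}_\alpha$, $\alpha\in\Delta_U$, lie in the ideal of $\cal N$ spanned by the weights outside $\Z\Delta_Z$. If $s$ fixes no root, this ideal is the kernel of a character of $\cal N$.

(ii) Let ${\cal K}_n\subset\cal C$ be the copy of $\cal K$ at the site $n$, and $Q_n$ its charge. Then $d=\sum_n(Q_n)_{[0]}$ is a differential on $\cal C$ that commutes with $D$.

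(iii) $H^k({\cal C},d)=0$ for $k\ne0$, and ${\cal W}=H^0({\cal C},d)$ is a flat quantization of the reduced space $\Sigma^\Z$.
\end{theorem}

\pr (i) Apply Lemma \ref{sum} and Proposition \ref{nil}. By Proposition \ref{classical}(i), the classical limit of the homomorphism is $\mu_0^*$, which is injective. By (S1), the commutator $[{\cal E}_i(z),{\cal E}_j(w)]$ is supported at $z=w$. So different shifts commute. The remaining claims follow from the grading.

(ii) By locality, only finitely many $Q_n$ act on a given element modulo $\hbar^\nu$. By (i) and Proposition \ref{charge}, $d^2=0$.

(iii) We compute the cohomology modulo $\hbar$. Given an interval $[n_1,n_2]$, take the subalgebra generated by the jets of $\bar a_n$, $\theta_n$, $t_n^{\pm1}$ and the ghosts for $n_1\le n\le n_2$, together with the jets of $h_n$ and $a_{n+1}$ for $n_1\le n<n_2$. By Lemma \ref{flows}(i) and (\ref{theta}), it is a subcomplex. It contains finitely many ghosts, and the $x_\alpha(\mu_n)$ are part of a coordinate system in it. So the argument of Lemma \ref{koszul} applies. In the limit over all intervals we get a quasi--isomorphism
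\begin{equation}\label{leaf}
{\cal C}/\hbar\ \longrightarrow\ \cO_\infty({\cal X}_0^\Z)\otimes\bigwedge(\partial^k{\sf c}_{\alpha,n}).
\end{equation}

By Proposition \ref{classical}(ii), the differential of a function on the right is $\sum{\sf c}_{\alpha,n}\gamma_n(\xi_\alpha)f$. By Proposition \ref{classical}(iii), it kills $\cO(\Sigma^\Z)$. Moreover, the differentials of $\theta_n$ and of the coordinates of $u_n'$ are related to the ${\sf c}_{\alpha,n}$ by an invertible matrix.

Hence the right side of (\ref{leaf}) is the tensor product of $\cO_\infty(\Sigma^\Z)$ with de Rham complexes of polynomial rings and of copies of $\C[\theta,e^{\pm\theta}]$. The cohomology of each of these complexes is $\C$, because $d/d\theta$ is surjective on $\C[\theta,e^{\pm\theta}]$ with kernel $\C$. So the cohomology of ${\cal C}/\hbar$ is $\cO_\infty(\Sigma^\Z)$, placed in degree zero.

The ghost--free part of a cocycle of degree zero extends the corresponding invariant function. Its other terms contain both $\sf b$ and $\sf c$, and their contributions to a bracket vanish under (\ref{leaf}). So the induced bracket is the reduced one.

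Finally, $\cal C$ is topologically free. Successive approximation gives $H^k({\cal C})=0$ for $k\ne0$, and it lifts every class of degree zero. The vanishing of $H^{-1}({\cal C}/\hbar)$ shows that $\cal W$ has no torsion. This completes the proof. \eop

In particular, $\cal W$ has a topological basis of ordered monomials in the shifts and derivatives of lifts of the $\ell+\dim Z$ coordinates on $\Sigma$, the coordinates on $H$ being invertible.

\subsection{Elimination of the free bosons}

Let $\mathfrak h'=(1-s)\mathfrak h$, and let $H_0$ be the identity component of the fixed points of $s$ in $H$. Put
\[
S=U_1\ds\,\overline N_ZH_0N_Z=\{e^{(\lambda,\zeta)}=1\mbox{ for all }\lambda\in\Lambda\cap\mathfrak h'\}\subset\Sigma .
\]
This is the slice of \cite{S3}, with its reductive factor replaced by the big cell. If $1-s$ is invertible, then $S=U_1\ds$ is the whole slice. Define an operator on $\mathfrak h'$--valued sequences by
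\begin{equation}\label{cayley}
r^0=\sum_{n>0}(\vartheta^n-\vartheta^{-n}),\qquad\vartheta=(sD)^{-1},
\end{equation}
and extend it by zero on the orthogonal complement of $\mathfrak h'$. It is the mean of the two expansions of $(1+\vartheta)/(1-\vartheta)$. For a Coxeter element, $r+(1+\vartheta)/(1-\vartheta)$ is the elliptic r--matrix of \cite{SS,S0}, whose $s$ is our $s^{-1}$.

We first lift the functions $\zeta$ and $e^\zeta$.

\begin{lemma}\label{cartan}
For $\lambda\in\Lambda$ there are $\Psi_\lambda\in\widetilde{\cal W}$ and $T_\lambda\in\cal W$, with classical limits $(\lambda,\zeta_0)$ and $e^{(\lambda,\zeta_0)}$, such that:

(i) all $(D^n\Psi_\lambda)_{[k]}\Psi_{\lambda'}$ are scalars, and $\partial\Psi_\lambda\in\cal W$;

(ii) $\partial T_\lambda=(\partial\Psi_\lambda)_{(-1)}T_\lambda+c\,T_\lambda$ for some $c\in\C[[\hbar]]$.

\noindent On the reduced space, $\{(\lambda,\zeta_n),\cdot\}=-\gamma_n(s\lambda)-\gamma_{n+1}(\lambda)$.
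\end{lemma}

\pr We look for a field $\Psi^0$ with modes $\Phi_{\lambda,m}+\sum_kc_k\Theta_{k,m}$, $c_k\in\C[[\hbar m]]$, that acts on $t_l$ by the same factor as on $E_{j_l}$. Extend $\beta$ linearly in its first index. By (\ref{eps}), (\ref{Phi}) and (\ref{Theta}), the conditions are
\[
\sum_{k<l}c_k\beta_{j_kj_l}(m)+c_l\,\frac{q^{mb_{j_lj_l}}-1}m=\beta_{\lambda j_l}(m),\qquad l=1,\ldots,\ell .
\]
After division by $\hbar$, this is a triangular system with invertible diagonal. At $\hbar=0$ it gives $c_l=(\lambda-\sum_{k<l}c_k\alpha_{j_k},\alpha^\vee_{j_l})\in\Z$. Hence $\lambda-\sum_k c_k\alpha_{j_k}=s\lambda$ at $\hbar=0$.

The operators $\Psi^0_{[k]}$ multiply ${\cal E}_j$ and $D{\cal E}_j$ by scalars and kill their other shifts. By saturation they preserve ${\cal K}_0$ and ${\cal K}_1$, together with their weights. Therefore $d\Psi^0$ is a sum of cocycles of weight zero in ${\cal K}_0$ and ${\cal K}_1$. By Proposition \ref{charge} they equal $dR_0$ and $dR_1$, with $R_n\in{\cal K}_n$ of weight zero. Put $\Psi_\lambda=\Psi^0-R_0-R_1$.

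The singular products in (i) are sums of elements of weight and degree zero in the various ${\cal K}_n$. Their differentials involve the ghosts of different sites, so each summand is closed. By Proposition \ref{charge}, each is cohomologous to a scalar. Also $\partial\Psi_\lambda\in\cal C$. This proves (i).

On ${\cal X}_0^\Z$ the classical limit of $\Psi_\lambda$ is $(\lambda,\phi_0)+\sum c_k\theta_{k,0}$ plus a constant, which we subtract. It is gauge invariant, and it differs from $(\lambda,\zeta_0)$ by a linear function of the fibre coordinates $\theta_{k,0}$. So it equals $(\lambda,\zeta_0)$. Its Hamiltonian field is given by Lemma \ref{flows}(ii) and (\ref{theta}).

Now put $T^0={:}\exp\Psi^0{:}\in\cal P$. Let $\cal M$ be the $\hbar$--adic span of the elements $k_{(-1)}T^0$, $k\in{\cal K}_0\otimes{\cal K}_1$. By Wick's theorem, $Y(D^n{\cal E}_j,u)T^0$ is a regular series multiplied by a scalar series $1+O(\hbar)$. So the argument of Proposition \ref{nil} shows that $\cal M$ is a saturated ${\cal K}_0\otimes{\cal K}_1$--module. In particular it is a subcomplex.

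The argument of Lemma \ref{koszul} shows that the cohomology of $\cal M$ in weight zero is free of rank one. Its generator $T_\lambda$ has the required classical limit.

Finally, $\partial T^0-(\partial\Psi^0)_{(-1)}T^0$ is a multiple of $T^0$. The commutator of $(\partial\Psi^0)_{(-1)}$ with a mode of ${\cal K}_0\otimes{\cal K}_1$ is a combination of such modes. Hence $\partial T_\lambda-(\partial\Psi_\lambda)_{(-1)}T_\lambda$ is a cocycle of weight zero in $\cal M$, which gives (ii). \eop

The last step is a quantum form of the Dirac bracket. It uses a bicharacter twist in the sense of \cite{Bo}.

\begin{theorem}\label{final}
For every convex $s$, and hence for every conjugacy class in the Weyl group, the space $S^\Z$ carries the reduced bracket defined by the r--matrix $r+r^0$ and has a flat quantization. This quantization is the quotient of a twist of $\cal W$ by the central elements $D^nT_\lambda-1$, where $\lambda$ runs over a basis of $\Lambda\cap\mathfrak h'$.
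\end{theorem}

\pr Let $\Psi_I$ run over the shifts of the $\Psi_\lambda$, for $\lambda$ in the chosen basis, and put $\varphi_{I,j}=(\Psi_I)_{[j]}$. By Lemma \ref{cartan}(i), these operators commute and preserve $\cal W$. Modulo $\hbar^\nu$, almost all of them kill a given element.

Put $\Omega_{IJ}(\partial)=\sum_j(\varphi_{J,j}\Psi_I)\,\partial^j/j!$. This matrix is skew--adjoint, and in each order in $\hbar$ it is a Laurent polynomial in $D$. A gauge transformation $\chi\in\mathfrak h^\Z$ changes $\zeta$ by $(s^{-1}-D)\chi$. So by Lemma \ref{cartan}, $\Omega\equiv sD-s^{-1}D^{-1}$ modulo $\hbar$ on $\mathfrak h'$. Hence $\Omega$ has one inverse expanded in $D$ and one expanded in $D^{-1}$. Let $\Omega^{-1}$ be their mean, which is skew--adjoint.

Put $\rho^{IJ}(u)=-\Omega^{-1}_{IJ}(\partial_u)\,u^{-1}$. Then $\rho^{IJ}(u)=\rho^{JI}(-u)$. Define
\begin{gather*}
\Xi(u)=\sum\Xi^{IJ}_{jk}(u)\,\varphi_{I,j}\otimes\varphi_{J,k},\qquad \sum_{j,k}\Xi^{IJ}_{jk}(u)x^jy^k=\rho^{IJ}(u+x-y),\\
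Y^{tw}(w,u)w'=Y(\cdot,u)\big(e^{\hbar\Xi(u)}(w\otimes w')\big).
\end{gather*}
By the commutator formula for the $\varphi_{I,j}$, the product $Y^{tw}(w_1,u_1)Y^{tw}(w_2,u_2)w_3$ is the untwisted product applied to
\[
e^{\hbar(\Xi_{12}(u_1-u_2)+\Xi_{13}(u_1)+\Xi_{23}(u_2))}\,w_1\otimes w_2\otimes w_3 .
\]
The symmetry of $\rho$ gives locality. The vacuum axiom holds because the $\varphi_{I,j}$ kill the vacuum, and the translation axiom holds because $\rho$ depends only on differences. So $Y^{tw}$ is a $D$--invariant $\hbar$--adic vertex algebra structure on $\widetilde{\cal W}$ and on $\cal W$.

Since $\varphi_{J,j}\Psi_I$ is a scalar, the twist adds to $Y(\Psi_I,u)w$ only the term
\[
\hbar\sum\Xi^{JJ'}_{jk}(u)(\varphi_{J,j}\Psi_I)\,\varphi_{J',k}w=-\hbar\sum_ku^{-k-1}\varphi_{I,k}w .
\]
This cancels the singular part and changes nothing else. So the $\Psi_I$ become central, and Lemma \ref{cartan}(ii) remains true. For $T=T_\lambda$ that relation gives
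\[
-nT_{(n-1)}=\sum_{k\ge0}(\partial\Psi_\lambda)_{(-k-1)}T_{(n+k)}+c\,T_{(n)}.
\]
By descending induction on $n$, applied to a given element modulo $\hbar^\nu$, we get $T_{(n)}=0$ for $n\ge0$. So $T_\lambda$ is central as well.

Divide the twisted algebra $\cal W$ by the closed ideal generated by the $\partial^kD^n(T_\lambda-1)$. Their classical limits are part of a coordinate system, so all relations among them are Koszul relations. These relations lift, because the elements are central. Hence the quotient has no torsion, and its classical limit is $\cO_\infty(S^\Z)$.

It remains to identify the bracket. Modulo $\hbar$, the twist turns the bracket of functions into the Dirac bracket for the $\mathfrak h'$--components of $\zeta$. By Lemma \ref{cartan}, it adds to the Hamiltonian field of $f$ a gauge transformation $\chi\in(\mathfrak h')^\Z$. The same lemma gives $\{f,\zeta\}=(s^{-1}+D)\Gamma f$, where $\zeta$ and $\Gamma f$ are projected to $\mathfrak h'$.

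For either one--sided inverse of $\Omega$, the sequence $\chi$ is the corresponding one--sided solution of
\[
(s^{-1}+D)\Gamma f+(s^{-1}-D)\chi=0 .
\]
The mean of the two solutions is $r^0\Gamma f$, by (\ref{cayley}). So the twist adds $\sum_n((r^0\Gamma f)_n,\Gamma_nf')$ to $\{f,f'\}$. This is exactly the effect of replacing $r$ by $r+r^0$ in (\ref{br}). This completes the proof. \eop

\section*{Discussion}

For a Coxeter element the constraints read $E_i(z)=-t_i(z)$. They say that the Drinfeld currents, multiplied by exponentials of bosons, are constant. In this case Theorem \ref{main}(i) gives a subalgebra with a character, as in the main theorem of \cite{S0}, and Theorem \ref{final} quantizes the whole space $(U_1\ds)^\Z$ of \cite{FRS,SS}. Theorem \ref{main} also contains the other extreme $s=1$, where there are no constraints and $\cal W$ is the algebra of dressed Drinfeld currents.

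The two algebras that we have obtained serve different purposes. In $\cal W$, two elements have singular products for only finitely many relative shifts in each order in $\hbar$, and no elliptic functions occur. After the bosons are eliminated, singular products appear at infinitely many shifts. They correspond to the poles of the elliptic r--matrix at the points of $p^\Z$.

Our results have three limitations. First, $q$ is a formal parameter. The constraints are explicit, but $Q$ is constructed order by order, and we have not proved that it converges for numerical $q$. Second, when $s$ fixes some roots we obtain only the big cell of the Levi factor, just as the Drinfeld currents themselves describe only the big cell of $G$. Third, we have not compared our algebras with the free field algebras of \cite{FR,BBF}, nor computed their limit as $p\to1$, where we expect the W--algebras of \cite{KRW} to appear.

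\begin{thebibliography}{CJKT}

\bibitem[Be]{Be} J. Beck, Braid group action and quantum affine algebras, Comm. Math. Phys. 165 (1994).

\bibitem[BK]{BK} J. Beck, V. Kac, Finite-dimensional representations of quantum affine algebras at roots of unity, J. Amer. Math. Soc. 9 (1996).

\bibitem[Ber]{Ber} A. Berenstein, Group-like elements in quantum groups, and Feigin's conjecture, arXiv:q-alg/9605016.

\bibitem[BBF]{BBF} M. Bershtein, J.-E. Bourgine, E. Fursman, Deformed W-algebras and chiralized cluster seeds: subregular W-algebras and inverse quantum Hamiltonian reduction, arXiv:2606.30032.

\bibitem[Bo]{Bo} R. Borcherds, Quantum vertex algebras, Adv. Stud. Pure Math. 31 (2001).

\bibitem[BHW]{BHW} M. Bordemann, H.-C. Herbig, S. Waldmann, BRST cohomology and phase space reduction in deformation quantization, Comm. Math. Phys. 210 (2000).

\bibitem[BN]{BN} D. Butson, S. Nair, On the deformation theory of chiral quantizations, arXiv:2606.27341.

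\bibitem[CJKT]{CJKT} F. Chen, N. Jing, F. Kong, S. Tan, Twisted quantum affinizations and quantization of extended affine Lie algebras, arXiv:2006.14783.

\bibitem[DJ]{DJ} J. Ding, N. Jing, On a combinatorial identity, Int. Math. Res. Not. (2000).

\bibitem[E1]{E1} B. Enriquez, On correlation functions of Drinfeld currents and shuffle algebras, Transform. Groups 5 (2000), arXiv:math/9809036.

\bibitem[E2]{E2} B. Enriquez, PBW and duality theorems for quantum groups and quantum current algebras, J. Lie Theory 13 (2003), arXiv:math/9904113.

\bibitem[FR]{FR} E. Frenkel, N. Reshetikhin, Deformations of W-algebras associated to simple Lie algebras, Comm. Math. Phys. 197 (1998).

\bibitem[FRS]{FRS} E. Frenkel, N. Reshetikhin, M. Semenov-Tian-Shansky, Drinfeld--Sokolov reduction for difference operators and deformations of W-algebras I, Comm. Math. Phys. 192 (1998).

\bibitem[HL]{HL} X. He, G. Lusztig, A generalization of Steinberg's cross-section, J. Amer. Math. Soc. 25 (2012).

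\bibitem[HT]{HT} M. Henneaux, C. Teitelboim, Quantization of gauge systems, Princeton University Press, 1992.

\bibitem[KRW]{KRW} V. Kac, S.-S. Roan, M. Wakimoto, Quantum reduction for affine superalgebras, Comm. Math. Phys. 241 (2003).

\bibitem[KW]{KW} V. Kac, M. Wakimoto, Quantum reduction and representation theory of superconformal algebras, Adv. Math. 185 (2004).

\bibitem[Ko]{Ko} F. Kong, Quantum affine vertex algebras associated to untwisted quantum affinization algebras, arXiv:2212.04888.

\bibitem[Li1]{Li1} H. Li, $\phi$-coordinated quasi modules for quantum vertex algebras, Comm. Math. Phys. 308 (2011), arXiv:0906.2710.

\bibitem[Li2]{Li2} H. Li, $G$-covariant $\phi$-coordinated quasi modules for quantum vertex algebras, arXiv:1212.5102.

\bibitem[Ma]{Ma} W. Malten, From braids to transverse slices in reductive groups, arXiv:2111.01313.

\bibitem[NTY]{NTY} S. Nie, P. Tan, Q. Yu, Convex elements and Steinberg's cross-sections, arXiv:2410.18865.

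\bibitem[SS]{SS} M. Semenov-Tian-Shansky, A. Sevostyanov, Drinfeld--Sokolov reduction for difference operators and deformations of W-algebras II, Comm. Math. Phys. 192 (1998).

\bibitem[S0]{S0} A. Sevostyanov, Towards Drinfeld--Sokolov reduction for quantum groups, arXiv:math/9805133.

\bibitem[S1]{S1} A. Sevostyanov, Regular nilpotent elements and quantum groups, Comm. Math. Phys. 204 (1999).

\bibitem[S2]{S2} A. Sevostyanov, Drinfeld--Sokolov reduction for quantum groups and deformations of W-algebras, Selecta Math. 8 (2002), arXiv:math/0107215.

\bibitem[S3]{S3} A. Sevostyanov, Algebraic group analogues of the Slodowy slices and deformations of Poisson W-algebras, Int. Math. Res. Not. (2011).

\bibitem[S4]{S4} A. Sevostyanov, Conjugacy classes in Weyl groups and q-W algebras, Adv. Math. 228 (2011), arXiv:1011.2431.

\end{thebibliography}

\end{document}
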